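\documentclass[12pt,leqno]{article}

\usepackage[a4paper,total={15cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\w}{\mathfrak w}
\newcommand{\af}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title{Class Invariants from Generalised Weber Functions:\\ A Short Proof}
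\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enge and Morain have found congruence conditions under which a power of
$\w_N(z)=\eta(z/N)/\eta(z)$, taken at the root of a quadratic form, belongs
to the ring class field attached to the discriminant of the form. We give a
short proof of their classification, for all levels and all discriminants.
Factoring a $p$-adic matrix into triangular and diagonal ones yields the
Galois action in closed form, and what remains is essentially a congruence
for one cubic polynomial in one variable. Neither the explicit multiplier
of~$\eta$ nor genus theory is needed. The argument also provides the
conjugates, and it shows that the conditions are necessary once one further
case is added.
\end{abstract}

\section{Introduction}

Fix a discriminant $D<0$. Write $K=\Q(\sqrt D)$, let $\OO$ be the order of
discriminant~$D$ and $K_D$ its ring class field. By a \emph{form} we mean a
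primitive integral polynomial $[A,B,C]=AX^2+BX+C$ with $A>0$ and $B^2-4AC=D$,
and by its \emph{root} the point $\alpha=\frac{-B+\sqrt D}{2A}$ of the upper
half plane~$\HH$. The value $f(\alpha)$ of a modular function is a
\emph{class invariant} if it belongs to~$K_D$. Such values serve as smaller
substitutes for $j(\alpha)$ when elliptic curves with complex multiplication
are computed.

The first examples are due to Weber \cite{Weber}. Gee and Stevenhagen
\cite{Gee,GeSt} and Schertz \cite{Schertz} have explained them through
Shimura reciprocity, and Hajir and Rodriguez Villegas \cite{HaVi} have
treated $\eta$-quotients of level prime to~$6$, twisted by roots of unity.
Enge and Morain \cite{EnMo} consider the \emph{generalised Weber functions}
$\w_N$ of arbitrary level. Their main result is a classification of class
invariants $\w_N^e(\alpha)$, where $\gcd(A,N)=1$, $N\mid C$, and $e$ is even
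unless $N$ is a square. A canonical exponent~$s$ is always suitable
\cite[Th.~4.3]{EnMo}, and its divisors are suitable under conditions that are
stated in seven propositions and then combined in tables
\cite[\S\S5--6]{EnMo}.

Their proof, the only one we know that covers all levels, starts from the
transformation formula of $\eta$ under a general unimodular matrix, with its
Jacobi symbol and its $2$-adic exponents. It picks an auxiliary principal
prime ideal, translates the form so that the norm of this ideal divides~$C$,
and computes the Frobenius action. The resulting expression is then analysed
in turn modulo $3$, $2$, $4$ and~$8$, with the help of genus characters. Two
theorems of \cite{Schertz} are used for the canonical power and for the
conjugates.

The present article does without these ingredients. We observe in
\S\ref{sct:wN} that diagonal matrices over $\Z_p$ fix $\w_N^e$, while two
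one-parameter groups of triangular matrices multiply it by roots of unity
that can be read off the $q$-expansions. One step of Gaussian elimination
then gives the action of every matrix that occurs. This leads to a single
criterion in \S\ref{sct:galois}, which is empty for the canonical power. We
solve it in \S\ref{sct:powers}, for all powers of~$2$ at once, and arrive at
the main result, Theorem~\ref{th:main}. It is an equivalence, whereas the
propositions of \cite{EnMo} assert sufficiency; \S\ref{sct:comparison}
matches the two sets of conditions. Besides the reciprocity law and the class
field theory recalled in \S\ref{sct:shimura}, we quote only the formula for
$\eta(-1/z)$ and the fact that Siegel functions are modular of some level. No
result of \cite{EnMo} is used. The height computations of \cite[\S7]{EnMo}
are a separate matter, which we do not take up.

Several ideas are borrowed. Testing a singular value against the units
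of~$\OO$, one prime at a time, is the method of \cite{Gee,GeSt}, where
matrices modulo prime powers are written as words in the generators of the
modular group. Sot\'akov\'a's thesis \cite{Sotakova}, which we have not been
able to consult, also applies Shimura reciprocity to $\eta$-quotients. The
use of rational expansions at the two cusps $\infty$ and~$0$, and the notion
of an $n$-system, come from \cite{Schertz}. Our computation of conjugates
follows the pattern of \cite[\S3]{CoMcSt}, and the parameters $r$ and $R$
below are those of \cite{EnMo}. What we add is the formula of
Proposition~\ref{prop:theta}, uniform in $N$, $e$ and~$p$, and the deduction
of the whole classification from it.

\section{Shimura reciprocity, prime by prime}
\label{sct:shimura}

Put $\zeta_n=\exp(2\pi i/n)$ and $q^x=\exp(2\pi ixz)$. Let $\F$ be the field
of functions that, for some~$n$, are modular for $\Gamma(n)$ and have their
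$q$-expansion in $\Q(\zeta_n)((q^{1/n}))$. A hat denotes the tensor product
with $\Zh=\prod_p\Z_p$, and $\OO_p=\OO\otimes\Z_p$. For
$x\in\widehat K^\times$, let $\sigma(x)\in\Gal(K^{\mathrm{ab}}/K)$ be the
Artin symbol of~$x^{-1}$. We use the reciprocity law in its original form,
see \cite[\S6.6 and Th.~6.31]{Shimura} or \cite[Ch.~7 and~11]{Lang}.

\begin{theorem}[Shimura]
\label{th:shimura}
The group $\Gl_2(\widehat\Q)$ acts on $\F$ from the right by field
automorphisms $f\mapsto f^M$, with open stabilisers, and the following hold.
\begin{enumerate}
\item
If $M\in\Gl_2(\Q)$ has positive determinant, then $f^M(z)=f(Mz)$.
\item
Every $M\in\Gl_2(\Zh)$ maps $\zeta_n$ to $\zeta_n^{\det M}$. For
$d\in\Zh^\times$, the matrix $\diag(1,d)$ acts by applying
$\zeta_n\mapsto\zeta_n^d$ to the coefficients of the $q$-expansion.
\item
For $\alpha\in K\cap\HH$ and $x\in\widehat K^\times$, define
$g_\alpha(x)\in\Gl_2(\widehat\Q)$ by
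$g_\alpha(x)\binom{\alpha}{1}=\binom{x\alpha}{x}$. If $f\in\F$ is finite
at~$\alpha$, then $f(\alpha)\in K^{\mathrm{ab}}$ and
\[
f(\alpha)^{\sigma(x)}=f^{g_\alpha(x)}(\alpha).
\]
\end{enumerate}
\end{theorem}

The field $K_D$ is the fixed field of $\sigma(\widehat\OO^\times)$. Every
proper ideal $\af$ of~$\OO$ satisfies $\widehat\af=x\widehat\OO$ for some
$x\in\widehat K^\times$, and $\af\mapsto\sigma(x)$ identifies the class group
with $\Gal(K_D/K)$, cf.~\cite[\S3]{CoMcSt}.

We regard the groups $\Z_p$, $\OO_p^\times$ and $\Gl_2(\Z_p)$ as direct
factors of $\Zh$, $\widehat\OO^\times$ and $\Gl_2(\Zh)$. In each case the
factors generate a dense subgroup, so invariance may be tested for each $p$
separately. If $\zeta$ is a root of unity of order~$R$, then $\zeta^x$ makes
sense for $x\in\Zh$. Writing $R_p$ for the largest power of $p$ dividing~$R$,
we have
\begin{equation}
\label{eq:local}
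\zeta^x=1\iff x\equiv0\pmod{R_p}\qquad\text{for }x\in\Z_p.
\end{equation}

\section{The functions $\w_N$ under triangular matrices}
\label{sct:wN}

Dedekind's function $\eta(z)=q^{1/24}\prod_{k\geq1}(1-q^k)$ has no zero
on~$\HH$ and satisfies $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$. From now on,
$N\geq2$ and $e\geq1$ are integers such that \emph{$e$ is even or $N$ is a
square}, and
\[
\w_N(z)=\frac{\eta(z/N)}{\eta(z)},\qquad f=\w_N^e,\qquad
\zeta=\zeta_{24}^{e(1-N)},\qquad R=\frac{24}{\gcd(e(N-1),24)}.
\]
Thus $R$ is the order of~$\zeta$. We shall need the matrices
\[
S=\mat{0}{-1}{1}{0},\quad T=\mat{1}{1}{0}{1},\quad
U(x)=\mat{1}{Nx}{0}{1},\quad L(x)=\mat{1}{0}{x}{1}.
\]

\begin{lemma}
\label{lem:generators}
The function $f$ belongs to $\F$. It is fixed by the diagonal matrices of
$\Gl_2(\Zh)$, and $f^{U(x)}=f^{L(x)}=\zeta^xf$ for all $x\in\Zh$.
\end{lemma}

\begin{proof}
For a root of unity $\xi\neq1$, the product
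$q^{1/12}\prod_{k\geq1}(1-\xi q^k)(1-\xi^{-1}q^k)$ is a constant multiple of
a Siegel function, and so lies in~$\F$ \cite[Ch.~2, \S1]{KuLa}. Multiplying
over $\xi=\zeta_{2N},\dots,\zeta_{2N}^{N-1}$ gives
$\eta(2Nz)/\eta(2z)=1/\w_N(2Nz)$. Hence $\w_N\in\F$ by
Theorem~\ref{th:shimura}(a).

The functional equation of $\eta$ gives
$f^S=N^{e/2}\bigl(\eta(Nz)/\eta(z)\bigr)^e$, and $N^{e/2}$ is rational. So
\[
f\in q^{\frac{e(1-N)}{24N}}\,\Q[[q^{1/N}]]
\qquad\text{and}\qquad
f^S\in q^{\frac{e(N-1)}{24}}\,\Q[[q]].
\]
As the coefficients are rational, $f$ is fixed by $\diag(1,d)$ and by
$S\diag(1,d)S^{-1}=\diag(d,1)$. The exponents show that $f^{U(1)}=\zeta f$
and $f^{ST^{-1}}=\zeta f^S$; the latter means $f^{L(1)}=\zeta f$, because
$L(1)=ST^{-1}S^{-1}$. This proves the last assertion for $x\in\Z$, and it
extends to $\Zh$ by continuity.
\end{proof}

\begin{proposition}
\label{prop:theta}
Let $p$ be a prime, and let $a,b,c,d\in\Z_p$ be such that $m=ad-Nbc$ is a
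unit. Then $M=\mat{a}{Nb}{c}{d}\in\Gl_2(\Z_p)$ acts by $f^M=\zeta^\theta f$,
where $\theta\in\Z_p$ is given by
\[
\theta=\frac{b+mc}{a}\quad\text{if }p\nmid a,
\qquad\qquad
\theta=\frac{b+d+mc}{a+Nc}-m\quad\text{if }p\mid a.
\]
In particular, $M$ fixes $f$ when $p\nmid R$.
\end{proposition}

\begin{proof}
All matrices are taken in $\Gl_2(\Z_p)$. If $p\nmid a$, then
\[
M=L(c/a)\,\diag(a,m/a)\,U(b/a).
\]
By Lemma~\ref{lem:generators} and Theorem~\ref{th:shimura}(b), the three
factors act one after the other as
\[
f\longmapsto\zeta^{c/a}f\longmapsto\zeta^{mc/a}f
\longmapsto\zeta^{(b+mc)/a}f.
\]
If $p\mid a$, then $p\nmid Nc$, so the first case applies to
$U(1)M=\mat{a+Nc}{N(b+d)}{c}{d}$; and $f^{U(1)M}=\zeta^mf^M$. The last
assertion follows from~\eqref{eq:local}.
\end{proof}

\section{Galois action and full powers of $\w_N$}
\label{sct:galois}

For the rest of the article, $\alpha$ is the root of a form $[A,B,C]$ with
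$\gcd(A,N)=1$ and $N\mid C$, and
\[
r=\frac{AC}{N}=\frac{B^2-D}{4N}.
\]
Only the primes $2$ and $3$ can divide $R$, and every $p$-adic unit has
square $1$ modulo~$R_p$. We need one more remark on~$R$.

\begin{lemma}
\label{lem:R}
Let $p$ be a prime dividing $R$. If $p\nmid N$, then $R_p=p$ and
$N\equiv-1\pmod p$. If $p\mid N$, then $R_p\mid2N$.
\end{lemma}

\begin{proof}
For $p=3$ we have $R_3=3$ and $N\not\equiv1\pmod3$. Let $p=2$. If $N$ is odd,
then $4\mid e(N-1)$, since $e$ is even or $N$ is a square; so $R_2=2$. If $N$
is even and $R_2=8$, then $e$ is odd, so $N$ is a square and $4\mid N$.
\end{proof}

\begin{proposition}
\label{prop:criterion}
The value $f(\alpha)$ lies in $K_D$ if and only if every prime $p\mid R$
satisfies the following two conditions.
\begin{itemize}
\item[\rm(i)]
For every integer $v$ such that $m=1+Bv+ACv^2$ is prime to~$p$,
\[
v\,(Am-C/N)\equiv0\pmod{R_p}.
\]
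\item[\rm(ii)]
If $p\nmid AC$, then $p\mid B+3C$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p$ be any prime. Since $\OO=\Z+\Z A\alpha$, the elements of $\OO_p$ are
the $x=u+v(A\alpha+B)$ with $u,v\in\Z_p$. We have $x\alpha=u\alpha-Cv$,
whence
\[
g_\alpha(x)=\mat{u}{-Cv}{Av}{u+Bv}.
\]
The determinant $m=u^2+Buv+ACv^2$ is the norm of~$x$, so $x$ is a unit
exactly when $p\nmid m$. In that case Proposition~\ref{prop:theta} applies
with $b=-vC/N$, and Theorem~\ref{th:shimura}(c) gives
$f(\alpha)^{\sigma(x)}=\zeta^\theta f(\alpha)$. As $f(\alpha)\neq0$, it
follows that $f(\alpha)\in K_D$ if and only if $R_p\mid\theta$ for all
$p\mid R$ and all $x\in\OO_p^\times$.

So let $p\mid R$. Scalar matrices fix~$f$, and we may therefore scale $x$ by
$\Z_p^\times$. If $p\nmid u$, take $u=1$. Then $\theta=v(Am-C/N)$, which
gives~(i), since only $v\bmod R_p$ matters.

Units with $p\mid u$ exist exactly when $p\nmid AC$, and for them we may take
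$v=1$. Here $p\nmid N$, so $R_p=p$ and $N\equiv-1$ by Lemma~\ref{lem:R}.
With $b\equiv C$, $m\equiv AC$ and $A^2\equiv1$ we find
\[
\theta\equiv\frac{C+B+A^2C}{-A}-AC\equiv-A(B+3C)\pmod p,
\]
which gives~(ii).
\end{proof}

The canonical exponent of \cite{EnMo} is defined from $t=24/\gcd(N-1,24)$: it
is $s=2t$ when $t$ is odd and $N$ is not a square, and $s=t$ in all other
cases. For $e=s$ we have $R=1$, and there is no condition to check.

\begin{corollary}
\label{cor:full}
The value $\w_N^s(\alpha)$ lies in $K_D$.
\end{corollary}

The same reasoning proves the general criterion \cite[Th.~4]{Schertz} as
quoted in \cite[Th.~2.3]{EnMo}. Indeed, a modular function $h$ for
$\Gamma^0(N)$ such that $h$ and $h^S$ have rational $q$-expansions satisfies
Lemma~\ref{lem:generators} with $\zeta=1$. It is thus fixed by every
$g_\alpha(\OO_p^\times)$, and $h(\alpha)\in K_D$ unless $\alpha$ is a pole.

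\section{Arbitrary powers of $\w_N$}
\label{sct:powers}

Fix a prime $p\mid R$. We call $p$ \emph{good} if it satisfies (i) and~(ii),
and we call an integer $v$ \emph{admissible} if $p\nmid1+Bv+ACv^2$.

\subsection{The case $p\mid N$}

\begin{proposition}
\label{prop:dividing}
Let $p$ divide $R$ and $N$.
\begin{enumerate}
\item
The prime $p=3$ is good if and only if $r\equiv1+B^2\pmod3$.
\item
For $B$ odd, $p=2$ is good if and only if $2(r+1)\equiv0\pmod{R_2}$.
\item
For $B$ even, $p=2$ is good if and only if $2B\equiv0$ and
$r\equiv1+B+N\pmod{R_2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $p\mid C$, condition (ii) is empty, and $v$ is admissible if and only if
$p\nmid1+Bv$. After multiplication by the unit~$A$, condition (i) says that
\[
P(v)=v\,(1-r+Bv+Nrv^2)
\]
vanishes modulo $R_p$ at all admissible~$v$.

(a) If $3\mid B$, then every $v$ is admissible and $P(v)\equiv v(1-r)$.
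Otherwise the only non-zero admissible residue is $v\equiv B$, and
$P(B)\equiv B(2-r)$.

(b) The admissible integers are the $v=2w$, and
\[
P(2w)\equiv2w(1-r)+4Bw^2\equiv-2w(r+1)\pmod8.
\]

(c) Every $v$ is admissible, and
\[
P(v)=vP(1)+2B\binom v2+Nr(v^3-v).
\]
The last term is a multiple of $2N$, hence of $R_2$ by Lemma~\ref{lem:R}.
Taking $v=1$ and $v=2$, we see that (i) amounts to
$P(1)\equiv2B\equiv0\pmod{R_2}$. Finally, the congruence
$P(1)=1-r+B+Nr\equiv0$ is equivalent to $r\equiv1+B+N$, because each of the
two forces $r$ to be odd, and then $Nr\equiv N$.
\end{proof}

\subsection{The case $p\nmid N$}

\begin{proposition}
\label{prop:coprime}
Let $p$ divide $R$, but not $N$.
\begin{enumerate}
\item
The prime $p=3$ is good if and only if either $3\mid B$ and $3\nmid r$, or
$3\mid\gcd(A,C)$.
\item
The prime $p=2$ is good if and only if $B$ is odd.
\end{enumerate}
\end{proposition}

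\begin{proof}
By Lemma~\ref{lem:R}, the congruence in (i) reads $v(Am+C)\equiv0\pmod p$.

If $p$ divides both $A$ and $C$, then $p$ is good; and $p\nmid B$, the form
being primitive.

If $p$ divides just one of them, then (ii) is empty and $Am+C$ is a unit for
admissible~$v$. So $p$ is good if and only if $1+Bv\equiv0$ for all
$v\not\equiv0$, which means that $p=2$ and $B$ is odd.

If $p\nmid AC$, that is, $p\nmid r$, then (ii) says that $B$ is odd for
$p=2$, and that $3\mid B$ for $p=3$. This implies~(i). For $p=2$, the number
$Am+C$ is even. For $p=3$ and $v\not\equiv0$, the number $m\equiv1+AC$ is a
unit only if $A\equiv C$, and then $Am+C\equiv3A\equiv0$.
\end{proof}

\subsection{Class invariants}

Propositions~\ref{prop:criterion}, \ref{prop:dividing} and~\ref{prop:coprime}
together prove the classification.

\begin{theorem}
\label{th:main}
Let $N\geq2$ and $e\geq1$, with $e$ even or $N$ a square. Let
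$R=24/\gcd(e(N-1),24)$, and let $R_2$ be the largest power of $2$
dividing~$R$. Let $\alpha$ be the root of a form $[A,B,C]$ of
discriminant~$D$ with $\gcd(A,N)=1$ and $N\mid C$, and put $r=AC/N$. Then
$\w_N^e(\alpha)\in K_D$ if and only if, for each prime $p\mid R$, the
relevant condition in the following table holds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l||l|l|}\hline
 & p\mid N & p\nmid N\\ \hline
p=3 & r\equiv1+B^2\bmod3 & 3\mid B\text{ and }3\nmid r,\\
 & & \text{or }3\mid\gcd(A,C)\\ \hline
p=2,\ B\text{ odd} & 2(r+1)\equiv0\bmod R_2 & \text{always}\\ \hline
p=2,\ B\text{ even} & 2B\equiv0\text{ and }r\equiv1+B+N\bmod R_2
 & \text{never}\\ \hline
\end{array}
\]
\end{theorem}

The following examples, with $e=1$ and $R=8$, can be checked by hand from
$\w_N(\sqrt{-N})=N^{1/4}$ and $\w_N(z+N)=\zeta_{24}^{1-N}\w_N(z)$. Here
$K_{-16}=\Q(i)$.
\[
\begin{array}{|r|r|l||c|c||c|c|}\hline
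N & -D & [A,B,C] & r & (1+B+N)\bmod8 & \w_N(\alpha) & \text{in }K_D\\ \hline
4 & 16 & [1,0,4] & 1 & 5 & \sqrt2 & \text{no}\\
4 & 16 & [1,8,20] & 5 & 5 & 1+i & \text{yes}\\
16 & 64 & [1,0,16] & 1 & 1 & 2 & \text{yes}\\ \hline
\end{array}
\]
In the last line the class number is~$2$, so a class invariant need not be a
primitive element of~$K_D$. What is proved, here as in \cite{EnMo}, is
membership in~$K_D$.

\subsection{Conjugates and real class polynomials}

An \emph{$n$-system} is a set of forms $[A_i,B_i,C_i]$, one from each class
of discriminant~$D$, with all $A_i$ prime to~$n$ and all $B_i$ congruent
modulo~$2n$.

\begin{theorem}
\label{th:conjugates}
Suppose that $f(\alpha)\in K_D$, and let the $\alpha_i$ be the roots of an
$RN$-system containing $[A,B,C]$. Then the characteristic polynomial of
$f(\alpha)$ for $K_D/K$ is $\prod_i\bigl(X-f(\alpha_i)\bigr)$. If $RN\mid B$,
then inverse classes give complex conjugate values, and the polynomial has
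rational coefficients.
\end{theorem}

\begin{proof}
Let $\tau=A\alpha$, so that $\OO=\Z\tau+\Z$, and let
\[
M_i=\diag(1,A_i)\,U(k_i)\qquad\text{with}\qquad
k_i=\frac{B-B_i}{2N}\in R\Z.
\]
Then $M_i\binom{\tau}{1}=\binom{A_i\alpha_i}{A_i}$ is a basis of a proper
ideal $\af_i$ of norm~$A_i$, and the $\af_i$ represent the class group.
Choose a generator $x_i$ of $\widehat{\af_i}$ whose components at the primes
dividing $RN$ are~$1$. The matrix $G=g_\tau(x_i)M_i^{-1}$ takes one
$\Zh$-basis of $\widehat{\af_i}$ to another, so it lies in $\Gl_2(\Zh)$. Its
components at $p\nmid RN$ fix $f$ by Proposition~\ref{prop:theta}. Those at
$p\mid RN$ equal $M_i^{-1}$ and fix $f$ by Lemma~\ref{lem:generators}. Hence
\begin{equation}
\label{eq:conjugates}
f(\tau)^{\sigma(x_i)}=f^{GM_i}(\tau)=f(\alpha_i).
\end{equation}
One of the $\alpha_i$ is $\alpha$, so $f(\tau)$ is conjugate to $f(\alpha)$
over~$K$ and lies in~$K_D$. The first assertion follows, as the $\sigma(x_i)$
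run through $\Gal(K_D/K)$.

If $RN\mid B$, then $-B_i\equiv B\pmod{2RN}$, so \eqref{eq:conjugates} also
applies to the inverse form $[A_i,-B_i,C_i]$, whose root is
$-\overline{\alpha_i}$. The value attached to the inverse class is therefore
$f(-\overline{\alpha_i})$. This equals $\overline{f(\alpha_i)}$, the
$q$-expansion of $f$ being real.
\end{proof}

\section{Comparison with the conditions of Enge and Morain}
\label{sct:comparison}

It remains to express Theorem~\ref{th:main} in the notation of \cite{EnMo},
where $e\mid s$. In this situation $R=t/\gcd(t,e)=s/e$, so that
Theorem~\ref{th:conjugates} describes the conjugates by the
$\frac seN$-systems used there. A condition
$B^2\equiv D+4r_0N\pmod{4R_pN}$ of \cite{EnMo} means $r\equiv r_0\pmod{R_p}$.
The hypotheses of the seven propositions of \cite[\S5]{EnMo} are listed below
under their code names. Semicolons separate alternatives, and for even~$N$ an
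odd $D$ is automatically $1$ modulo~$8$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l||c|l||l|}\hline
$R_p$ & $N$ & $r\bmod R_p$ & further condition & name\\ \hline
$3$ & $0\bmod3$ & $1$, $2$ & $D\equiv r-1\bmod3$ & PROP30\\
$3$ & $2\bmod3$ & $1$, $2$ & $D\equiv r\bmod3$ & PROP32\\ \hline
$2$ & odd & any & $D$ odd & PROP21\\
$2$ & even & $1$ & none & PROP20\\
 & & $0$ & $D$ odd & \\ \hline
$4$ & even & $1$ & $D$ odd; $16\mid D$; $2\,\|\,N$ and $4\,\|\,D$ & PROP44\\
 & & $3$ & $D$ odd; $2\,\|\,N$ and $8\,\|\,D$; $4\mid N$ and $4\,\|\,D$
 & PROP412\\ \hline
$8$ & even square & $3$, $7$ & $D$ odd & PROP8\\
 & & $1$ & $32\mid D$ & \\
 & & $5$ & $16\,\|\,D$ & \\ \hline
\end{tabular}
\end{center}

This table results from the one in Theorem~\ref{th:main} by substituting
$D=B^2-4Nr$. Modulo~$3$, one has $D\equiv B^2$ if $3\mid N$, and
$D\equiv B^2+r$ if $N\equiv2$; this gives the lines with $R_p=3$. Since $D$
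and $B$ have the same parity, the lines with $R_p=2$ and all entries with $D$
odd are immediate. In the remaining entries $B$ and $N$ are even, and both
tables require $r$ to be odd. We use $D/4=(B/2)^2-Nr$.
\begin{itemize}
\item
Let $R_2=4$. The cases $(B,N)\equiv(0,0)$, $(2,2)$, $(0,2)$, $(2,0)\pmod4$
give $16\mid D$, $4\,\|\,D$, $8\,\|\,D$, $4\,\|\,D$ and
$1+B+N\equiv1$, $1$, $3$, $3$, respectively.
\item
Let $R_2=8$, so that $4\mid N$. Then $4\mid B$ is equivalent to $16\mid D$,
and in this case $1+B+N\equiv1+D/4\pmod8$.
\end{itemize}

The general tables of \cite[\S6]{EnMo} are formed by choosing one of these
conditions for each prime dividing~$s/e$. All their cases are therefore
covered by Theorem~\ref{th:main}. Conversely, the only alternative of the
theorem that is missing from the list is $3\mid\gcd(A,C)$. So the conditions
of Enge and Morain are also necessary whenever $\gcd(A,R)=1$, as is the case
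for $A=1$ and for every member of an $RN$-system.

\section{Outlook}

Two extensions are suggested in \cite[\S8]{EnMo}: twisting by roots of unity,
and odd exponents for levels that are not squares. Both affect
Lemma~\ref{lem:generators} only through the diagonal matrices. On a root of
unity these act by their determinant. For odd~$e$, the matrix $\diag(a,d)$
multiplies $\w_N^e$ by the sign with which $\zeta_n\mapsto\zeta_n^a$ acts
on~$\sqrt N$. The factorisation in Proposition~\ref{prop:theta} thus still
determines the Galois action; we have not worked out the resulting
congruences.

\end{document}
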